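\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\AEexp}{\forall\exists\mathbb{R}^{\mathrm{exp}}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}[lem]{Example}

\title{Undecidable Equivalence for DAGs with Finite Latent Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that no algorithm can decide whether two directed acyclic graphs (DAGs),
with hidden variables of at most three states, have the same marginal model for
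all finite state-spaces of the observed variables. Equivalence to a fully
observed DAG is also undecidable, as soon as the state-spaces of two observed
variables are left free. When every state-space is given, both problems are
complete for the exponential analogue of the $\forall\exists$-theory of the reals.
\end{abstract}

\section{Introduction}

A \emph{network} is a directed acyclic graph (DAG) in which some vertices are
hidden, and each hidden vertex has a specified finite number of states. Its
\emph{marginal model} consists of the distributions that it can generate over the
observed vertices. Latent class models, hidden Markov models and phylogenetic
tree models all have this form. Two networks with the same marginal model are
\emph{distributionally equivalent}, and no observational data can separate them.

Without hidden variables, two DAGs are equivalent exactly when they have the same
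skeleton and v-structures, whatever the state-spaces \citep{verma90}. No
comparable criterion is known in the presence of hidden variables. If all
state-spaces are fixed, then quantifier elimination decides equivalence in
principle \citep{geiger99}. If the hidden state-spaces are unrestricted, then the
models are represented by mDAGs and their equality constraints are understood
\citep{evans16, evans18}. Equivalence of mDAGs, for all finite observed
state-spaces at once, has been classified for three observed variables and partly
for four \citep{ansanelli25}.

\citet{evans23} emphasizes the general equivalence problem and studies one
special case: when is a marginal model equal to that of a DAG with no hidden
variables? For discrete mDAGs he shows that this happens precisely when there are
no inequality constraints. A graphical test for this property has been sought by
\citet{henson14} and \citet{khanna23}.

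We show that when the hidden variables are finite, neither the general problem nor
this special case has an algorithmic solution. Our main result is the following;
here $\M(\G)$ denotes the marginal model of $\G$ (Definition \ref{dfn:model}).

\begin{thm} \label{thm:main}
It is undecidable whether two given networks $\G$ and $\G'$ satisfy
$\M(\G) = \M(\G')$ for every choice of finite state-spaces for the observed
variables. The problem is $\Pi^0_1$-complete, even if every hidden variable has
at most three states.
\end{thm}

\begin{thm} \label{thm:free}
Consider networks $\G$ in which two observed variables have $q$ states and every
other variable has a given number of states, at most three. It is undecidable
whether, for every $q \geq 2$, the model $\M(\G)$ is that of some fully observed
DAG. It is also undecidable whether, for every $q \geq 2$, it is free of
inequality constraints.
\end{thm}

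For fixed state-spaces we determine the exact complexity. Write $\AEexp$ for the
class of problems that reduce in exponential time to deciding a
$\forall\exists$-sentence over the reals (Definition \ref{dfn:class}).

\begin{thm} \label{thm:fixed}
Suppose that all state-spaces are given. Deciding whether $\M(\G) = \M(\G')$,
whether $\M(\G') \subseteq \M(\G)$, and whether $\M(\G)$ is the model of some
fully observed DAG are all $\AEexp$-complete problems. This remains true if every
variable has at most three states.
\end{thm}

The class $\AEexp$ contains NEXP and coNEXP, so these problems are
unconditionally outside both NP and coNP. Hence equivalence cannot be
characterized by a polynomially long sequence of easily checked local moves, nor
by the absence of easily checked configurations. Up to polynomial-time
reductions, the problem is as hard as the exponentially large real sentences to
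which it translates directly.

The restriction on the hidden state-spaces is essential to our proofs. We do not
settle the equivalence problem for mDAGs, in which every hidden variable is
unrestricted; see Section \ref{sec:ext}.

The closest earlier results are due to Li. He shows that it is undecidable
whether a network coding problem has a solution over some alphabet
\citep{li21, li22}, and whether the independences of two fully observed DAGs
together imply a further one \citep{li24}. In the coding problems the internal
alphabets grow, whereas our hidden variables have two or three states throughout.
We borrow the encoding of graph colouring by decodability from \citet{lehman04}.
Programmable switches and a reduction from tilings appear in \citet{li21}, and
functions with restricted arguments in \citet{peterson79}. The main new
ingredients are a way of making a network compare two probabilities, and the use
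of the magnitudes of probabilities as coordinates for a tiling.

Section \ref{sec:basic} gives the definitions. In Section \ref{sec:rules} we show
that a network can force its own parameters to obey any Boolean rule, and in
Section \ref{sec:tables} we extend this to inequalities between probabilities.
Section \ref{sec:main} contains the proofs of the three theorems, and Section
\ref{sec:ext} discusses unrestricted hidden variables. The results that we quote
are stated in Appendix \ref{sec:quoted}.

\section{Basic concepts for networks} \label{sec:basic}

We use the same letter for a vertex and its random variable. All state-spaces are
finite, and a variable with $n$ states takes values in $\{0,\ldots,n-1\}$.

\subsection{Marginal models}

\begin{dfn} \label{dfn:model}
Let $\G$ be a network, and fix state-spaces for its observed vertices. The
\emph{parameters} of $\G$ consist of one distribution for each vertex and each
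configuration of its parents. A joint distribution is \emph{Markov} with respect
to $\G$ if it is the product of such conditional distributions. The
\emph{marginal model} $\M(\G)$ is the set of margins of these joint distributions
over the observed vertices.
\end{dfn}

Hidden vertices may have parents. The set $\M(\G)$ is the image of a product of
simplices under a polynomial map, so it is compact and semi-algebraic. It is
unchanged if the states of an observed variable are permuted. Adding an edge to
$\G$ cannot make it smaller.

\subsection{Equality and inequality constraints}

\begin{dfn}
The model $\M(\G)$ is \emph{free of inequality constraints} if it is the set of
all probability distributions that satisfy some system of polynomial equations.
\end{dfn}

The model of a fully observed DAG is defined by conditional independences, and so
is free of inequality constraints. The converse, which \citet{evans23} proves for
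mDAGs, fails for finite hidden variables.

\begin{exm}
Take $a \gets h \to b$ with $h$ hidden and binary. The model consists of the
probability matrices of non-negative rank at most two, which are just those of
rank at most two \citep{cohen93}. It is therefore free of inequality constraints.
If $a$ or $b$ is binary then it is the model of $a \to b$. If both have at least
three states then it is not the model of any DAG on $\{a,b\}$.
\end{exm}

For the networks that we construct, the two properties will coincide.

\section{Enforcing Boolean rules} \label{sec:rules}

The parameters of a network are free, so we cannot prescribe what any vertex
computes. In this section we show how to obtain the same effect by adding
vertices.

\begin{dfn} \label{dfn:rule}
Let $\N$ be a network with observed vertices $O$ and hidden vertices $Z$. A
\emph{rule} for $\N$ consists of:
\begin{itemize}
\item a set $B \subseteq O$ of binary vertices;
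\item a list of \emph{switches}, each switch $m$ having a \emph{scope}
$S_m \subseteq O \cup Z$;
\item a Boolean circuit $C$, with one input for each element of $B$ and one for
each switch.
\end{itemize}
A distribution over $O$ is \emph{compliant} if it is the margin of some $Q$ that
is Markov with respect to $\N$, and each switch can be assigned a
$\{0,1\}$-valued function of the variables in its scope so that $C$ outputs 1
with $Q$-probability one.
\end{dfn}

A non-constant function from $\{0,1,2\}$ to $\{0,1\}$ attains one of its values at
exactly one point. We call this point its \emph{colour}.

\begin{lem} \label{lem:colour}
For $p,p' : \{0,1,2\} \to \{0,1\}$, the map $r \mapsto (p(r),p'(r))$ is injective
if and only if $p$ and $p'$ are both non-constant and have different colours.
\end{lem}

\begin{proof}
If one function is constant then the pair takes at most two values. Otherwise
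each function fails to separate exactly one pair of points, namely the complement
of its colour.
\end{proof}

\subsection{The construction} \label{sec:construction}

Suppose we are given $\N$, a rule for $\N$, and a DAG $\HH$ on $O$ with
$\M(\N) \subseteq \M(\HH)$. Let $\Gamma$ be the undirected graph obtained from $C$
by Lemma \ref{lem:3col}. It contains a triangle $o_0,o_1,o_2$ and a vertex for
each input of $C$, and its proper 3-colourings encode the inputs that $C$ accepts.

We extend $\N$ to a network $\G$. First we add the following observed vertices,
none of which has parents:
\begin{itemize}
\item a \emph{key} $K$, consisting of binary vertices $k_0$ and $k_w$ for
$w \in B$, each of which is made a parent of every vertex of $\N$;
\item a ternary \emph{message} $r$;
\item a \emph{selector} $D$, consisting of enough binary vertices to number the
decoders defined below.
\end{itemize}
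Next we add a hidden ternary vertex $t_w$ for each $w \in B$, and a hidden binary
vertex $p_v$ for each vertex $v$ of $\Gamma$. Their parents are as follows.
\begin{center}
\begin{tabular}{ll}
vertex & parents \\ \hline
$t_w$, for $w \in B$ & $r$ and $w$ \\
$p_w$, for $w \in B$ & $t_w$ \\
$p_{o_0}$, $p_{o_1}$, $p_{o_2}$ & $r$ \\
$p_m$, for a switch $m$ & $r$, $K$ and $S_m$ \\
every other $p_v$ & $r$, $K$, $O$ and $Z$
\end{tabular}
\end{center}
Finally we add a sequence of observed ternary vertices, called \emph{decoders}.
Each has a \emph{target} and some hidden parents.
\begin{center}
\begin{tabular}{lll}
one decoder for each & target & hidden parents \\ \hline
edge $uv$ of $\Gamma$ & $r$ & $p_u$, $p_v$ and $Z$ \\
$w \in B$ & $r$ & $t_w$ \\
$w \in B$ & $w$ & $t_w$
\end{tabular}
\end{center}
The observed parents of a decoder are all the earlier decoders, and every vertex
of $K \cup O \cup D \cup \{r\}$ \emph{except its target}.

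Let $\HH^+$ be the DAG on the observed vertices of $\G$ that has the edges of
$\HH$, all edges from $K$ to $O$, and an edge into each decoder from every earlier
decoder and every vertex of $K \cup O \cup D \cup \{r\}$. Notice that parameters
for $\HH^+$ include one set of parameters for $\HH$ for each value of the key. The
construction takes polynomial time, and does not refer to the state-spaces of
$O \setminus B$.

\subsection{Correctness}

\begin{prop} \label{prop:rule}
We have $\M(\G) \subseteq \M(\HH^+)$. In addition:
\begin{enumerate}
\item[(i)] if parameters for $\HH^+$ define a compliant distribution over $O$ for
each value of the key, then the distribution they generate lies in $\M(\G)$;
\item[(ii)] if $\M(\G) = \M(\HH^+)$, then every distribution in $\M(\HH)$ is
compliant.
\end{enumerate}
\end{prop}

\begin{proof}
In $\G$ the vertices of $K$ are mutually independent, and the distribution of $O$
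given $K$ lies in $\M(\N) \subseteq \M(\HH)$. The vertices of $D \cup \{r\}$ are
independent of each other and of $(K,O)$. Since $\HH^+$ places no restriction on
the decoders, the inclusion follows.

(i) Give $K$, $D$ and $r$ their prescribed distributions. For each value of the
key, use the parameters for $\N$ and the switch functions supplied by compliance.
For each configuration of $(K,O,Z)$ at which $C$ outputs 1, choose a proper
colouring $c$ of $\Gamma$ with $c(o_i) = i$, in which each input vertex is
coloured by the value of that input. Put
\[
t_w = r - w \bmod 3, \qquad p_w = \mathbf{1}\{t_w = 0\}, \qquad
p_v = \mathbf{1}\{r = c(v)\} \quad (v \notin B).
\]
Each of these is a function of the parents of the vertex concerned, and
$p_w = \mathbf{1}\{r = c(w)\}$ as well.

The decoder for an edge $uv$ sees $(K,O,Z)$, so it can compute $c(u) \neq c(v)$.
By Lemma \ref{lem:colour} it can then recover $r$. The other decoders recover
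their targets from $t_w = r - w$. Thus with probability one each decoder can
compute all of its parents in $\HH^+$, and we let it sample from its prescribed
conditional distribution.

(ii) Fix $P \in \M(\HH)$, and define $P^+ \in \M(\HH^+)$ as follows. The vertices
of $K$, $D$ and $\{r\}$ are independent and uniform. If $k_0 = 1$ then $O$ is
uniform. If $k_0 = 0$ then $O$ is obtained by sampling from $P$ and replacing each
$w \in B$ by $w \oplus k_w$. The decoder whose number is $D$ equals its target,
and every other decoder equals 0.

Take parameters for $\G$ that generate $P^+$. For each vertex $t_w$ or $p_v$, and
each configuration of its parents, replace the conditional distribution by a point
mass at one of its values of positive probability. This does not enlarge the
support of the joint distribution. Nor does it change the distribution of
$(K,O,Z,D,r)$, in which $(K,O,Z)$, $D$ and $r$ are independent. Hence the $t_w$
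and $p_v$ are now functions of their parents, and it is still true that the
selected decoder equals its target while the others are 0. Two possible
configurations that select a given decoder, and that agree on its parents, must
therefore agree on its target.

We apply this to each kind of decoder. When $k_0 = 1$ every configuration of $O$
is possible, so the two decoders for $w$ show that
\begin{equation} \label{eqn:latin}
t_w(0,\cdot) \text{ and } t_w(1,\cdot) \text{ are permutations, and }
t_w(0,r) \neq t_w(1,r) \text{ for every } r.
\end{equation}
Now fix a possible configuration of $(K,O,Z)$, and regard each $p_v$ as a function
of $r$. The decoders for the edges, together with Lemma \ref{lem:colour}, show
that each $p_v$ has a colour $c(v)$ and that $c$ is a proper colouring of
$\Gamma$.

The colours of $o_0,o_1,o_2$ do not depend on the configuration, so we may name
the colours so that $c(o_i) = i$. Then every input vertex has colour 0 or 1, and
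$C$ accepts these values. The colour of a switch $m$ is a function of $K$ and
$S_m$. For $w \in B$, the vertex $p_w$ is a non-constant function of $t_w$, and so
singles out one value $\tau$ of $t_w$. The colour of $w$ is then the unique $r$
with $t_w(w,r) = \tau$. By (\ref{eqn:latin}) it changes when $w$ does, so
$c(w) = w \oplus \kappa_w$ for some constant $\kappa_w \in \{0,1\}$.

Condition on the event that $k_0 = 0$ and $k_w = \kappa_w$ for all $w \in B$,
which has positive probability. Then replace each $w \in B$ by
$w \oplus \kappa_w$. The resulting distribution of $(O,Z)$ is Markov with respect
to $\N$, and its margin over $O$ is $P$. The colours of the switches are functions
of their scopes, and they make $C$ output 1 almost surely. So $P$ is compliant.
\end{proof}

\section{Comparing probabilities} \label{sec:tables}

A rule restricts only which configurations are possible. We now use rules to
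impose inequalities between probabilities.

\subsection{Table sentences}

\begin{dfn}
A \emph{table sentence} $\Phi$ consists of the following.
\begin{itemize}
\item \emph{Indices} $s = (s_1,\ldots,s_n)$ with finite ranges. Some are
designated as \emph{bits}, and have range $\{0,1\}$.
\item \emph{Real tables} $\xi_1,\ldots,\xi_\ell$ and a list of \emph{Boolean
tables}. Each stands for a function of a specified set of indices, its
\emph{scope}, with values in $[0,1]$ or $\{0,1\}$ respectively. The real tables
$\xi_1,\ldots,\xi_J$ are called \emph{given}.
\item Two Boolean circuits $E$ and $F$. Their inputs are the bits, the values of
the Boolean tables, and further variables $z_1,\ldots,z_\ell$.
\end{itemize}
Let $e(s)$ and $f(s)$ be the probabilities that $E$ and $F$ output 1 when the
$z_j$ are independent Bernoulli variables with means $\xi_j(s)$. We say that
$\Phi$ is \emph{true} if, for every choice of the given tables, the other tables
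can be chosen so that
\[
e(s) \leq f(s) \qquad \text{for all } s.
\]
We say that $\Phi$ is \emph{loose} if some choice of all the tables gives
$e(s) < 1$ for all $s$.
\end{dfn}

\begin{rmk} \label{rmk:lists}
We shall write a table sentence as a list of conditions. Each is an inequality
between the probabilities of two events defined by the $z_j$, and is required only
when some Boolean function of the bits and Boolean tables equals 1. Such a list is
merged into a single pair $E,F$ by adding bits that select a condition, and
setting $E = F = 0$ when that condition is not required.

An equation counts as two inequalities. A purely Boolean condition is expressed by
setting $F = 0$, and $E = 1$ exactly when it is violated. A table with values in a
finite set is a tuple of Boolean tables, each pattern being read as some element
of the set.
\end{rmk}

\subsection{From sentences to networks}

\begin{prop} \label{prop:tables}
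From a table sentence $\Phi$ we can construct in polynomial time a network $\G$
and a DAG $\HH^+$. The indices of $\Phi$ are observed vertices, every other vertex
has at most three states, and the graphs do not depend on the ranges of the
indices. For any ranges we have $\M(\G) \subseteq \M(\HH^+)$, and if $\Phi$ is
loose then the following are equivalent:
\begin{enumerate}
\item[(a)] $\Phi$ is true;
\item[(b)] $\M(\G) = \M(\HH^+)$;
\item[(c)] $\M(\G)$ is the model of some fully observed DAG;
\item[(d)] $\M(\G)$ is free of inequality constraints.
\end{enumerate}
\end{prop}

\begin{proof}
We define a network $\N$. Its observed vertices are the indices and binary
vertices $\omega$, $\sigma$, $y_1,\ldots,y_J$ and $y$. Its hidden vertices
$h_0,h_1,\ldots,h_\ell$ are binary. Write $\mathbf{y} = (y_1,\ldots,y_J)$. The
edges are as follows:
\begin{itemize}
\item the indices, $\omega$ and $\sigma$ have no parents;
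\item for $j \geq 1$, the parents of $h_j$ are the scope of $\xi_j$;
\item the parents of $y_j$ are $\omega$, $h_j$ and the scope of $\xi_j$;
\item the parents of $h_0$ are $s$ and $\mathbf{y}$;
\item the parents of $y$ are all the other vertices.
\end{itemize}
Let $\HH$ be the subgraph induced by the observed vertices. Summing out $y$ and
then the $h_j$ shows that $(s,\omega,\sigma,\mathbf{y})$ factorizes according to
$\HH$. Since $\HH$ does not restrict $y$, we have $\M(\N) \subseteq \M(\HH)$.

Next we define a rule. The set $B$ consists of the bits, $\omega$, $\sigma$,
$\mathbf{y}$ and $y$. There is a switch for each Boolean table, with the same
scope. For $j = 0,\ldots,\ell$ there is a switch $z_j$, whose scope is $h_j$ and
its parents. There are two more switches $\alpha$ and $\beta$, each with scope
$(s,\mathbf{y})$. Let $\circ$ mean $\wedge$ if $\alpha = 0$ and $\vee$ if
$\alpha = 1$. The circuit requires that
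\begin{align*}
y_j &= z_j \quad (j = 1,\ldots,J) && \text{if } \omega = 0, \\
y &= F \circ z_0 && \text{if } \omega = 1 \text{ and } \sigma = \beta, \\
y &\geq E \circ z_0 && \text{if } \omega = 1 \text{ and } \sigma \neq \beta.
\end{align*}
Let $\G$ and $\HH^+$ be obtained from these as in Section \ref{sec:construction}.

\medskip\noindent\emph{A sufficient condition for compliance.}
Fix parameters $P$ for $\HH$, and define the given tables by
\begin{equation} \label{eqn:given}
\xi_j(s) = P(y_j = 1 \mid \omega = 0, s), \qquad j = 1,\ldots,J.
\end{equation}
Choose the other tables in any way. For each $(s,\mathbf{y})$ put
$d_\sigma = P(y = 1 \mid s, \omega = 1, \sigma, \mathbf{y})$, and let
$d = \min(d_0,d_1)$ and $d' = \max(d_0,d_1)$. We claim that $P$ is compliant if,
for every $(s,\mathbf{y})$,
\begin{equation} \label{eqn:suff}
e(s) \leq f(s) \qquad \text{or} \qquad e(s) + d \leq d'.
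\end{equation}

To see this, set $z_j = h_j$ for all $j$, and let $h_j$ have mean $\xi_j(s)$ for
$j \geq 1$. When $\omega = 0$, put $y_j = h_j$ and draw $y$ from $P$, ignoring its
hidden parents. When $\omega = 1$, draw each $y_j$ from $P$, ignoring $h_j$. In
this second case the $h_j$ remain independent, with the same means, after
conditioning on $(s,\sigma,\mathbf{y})$.

Choose $\beta$ so that $d_\beta = d$. Choose $\alpha$, and the mean $u$ of $h_0$,
by
\[
(\alpha,u) = \begin{cases}
(0,\ d/f) & \text{if } d \leq f, \\
(1,\ (d-f)/(1-f)) & \text{if } d > f,
\end{cases}
\]
where $0/0 = 0$. Then $F \circ z_0$ has mean $d$, so we may put $y = F \circ z_0$
when $\sigma = \beta$.

The mean $c$ of $E \circ z_0$ is $eu$ in the first case and $e + (1-e)u$ in the
second. Hence $c \leq d$ if $e \leq f$. Also $c \leq e + d$ always, because
$u \leq d$ in the second case. So (\ref{eqn:suff}) gives $c \leq d'$. When
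$\sigma \neq \beta$ we put $y = 1$ if $E \circ z_0 = 1$, and otherwise put $y = 1$
with probability $(d'-c)/(1-c)$. This gives $y$ the mean $d'$, and proves the
claim.

\medskip\noindent\emph{(a) implies (b).}
If $\Phi$ is true then the first alternative in (\ref{eqn:suff}) can always be
arranged. So every member of $\M(\HH)$ is compliant, and Proposition
\ref{prop:rule}(i) applies.

\medskip\noindent\emph{(b) implies (a).}
Fix the given tables, and define $P \in \M(\HH)$ as follows. The variables $s$,
$\omega$, $\sigma$ and $y$ are uniform and independent. When $\omega = 0$ the
$y_j$ have the means in (\ref{eqn:given}), and when $\omega = 1$ they are all 0.
By Proposition \ref{prop:rule}(ii), $P$ is compliant; let $Q$ and the switch
functions witness this.

For $j \geq 1$, the probability $Q(z_j = 1 \mid s)$ depends only on the scope of
$\xi_j$. For $j \leq J$ it equals the given table, because $y_j = z_j$ when
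$\omega = 0$, and $z_j$ is independent of $\omega$ given $s$. Use these
probabilities to define the remaining real tables, and use the switch functions as
the Boolean tables.

Now condition on $s$, $\sigma$ and $\omega = 1$. Then $\mathbf{y} = 0$ almost
surely, so $z_0,\ldots,z_\ell$ are independent. Neither $\alpha$, nor $\beta$, nor
the mean $u$ of $z_0$ depends on $\sigma$. Since $y$ has mean $\frac12$ for both
values of $\sigma$, the rule gives
\begin{align*}
eu &\leq \tfrac12 = fu && \text{if } \alpha = 0, \\
(1-e)(1-u) &\geq \tfrac12 = (1-f)(1-u) && \text{if } \alpha = 1.
\end{align*}
In either case $e(s) \leq f(s)$, so $\Phi$ is true.

\medskip\noindent\emph{The remaining implications.}
Clearly (b) implies (c) and (c) implies (d). Since $\Phi$ is loose, there is a
choice of tables with $e(s) < 1$ for all $s$. Keep the tables that are not given
fixed at this choice, and let the given ones vary according to (\ref{eqn:given}).
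The inequalities $e(s) + d_0 < d_1$, over all $(s,\mathbf{y})$, then define a
non-empty relatively open set of parameters for $\HH$. By (\ref{eqn:suff}) these
all give compliant distributions.

By Proposition \ref{prop:rule}(i), $\M(\G)$ therefore contains the image of a
non-empty relatively open set of parameters for $\HH^+$. So any polynomial that
vanishes on $\M(\G)$ also vanishes on $\M(\HH^+)$. Hence (d) implies (b).
\end{proof}

The last paragraph shows that $\M(\G)$ and $\M(\HH^+)$ always satisfy the same
polynomial equations. Any difference between them is due to inequalities.

\section{Undecidability and complexity} \label{sec:main}

\subsection{Tilings}

A \emph{tile set} is a finite set $T$, with two relations that say which tiles may
be placed immediately to the right of, and immediately above, each tile. It is
undecidable whether $T$ tiles the plane (Theorem \ref{thm:berger}).

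The circuits of a table sentence have a fixed number of inputs, so they cannot
read an index of unbounded range. They can, however, compare the probabilities
that the index selects. We shall arrange that halving a probability corresponds to
taking one step in the plane.

Given $T$, define a table sentence $\Phi_T$ with two indices $a$ and $b$, in
addition to the bits of Remark \ref{rmk:lists}. For $i = 1,2$ it has:
\begin{itemize}
\item given tables $x_i(a)$ and $x'_i(b)$;
\item real tables $g_i(a)$ and $g'_i(b)$, and a real table $c_i$ with empty scope;
\item a table $\rho_i(a,b)$ with values in $\{-2,-1,0,1,2\}$.
\end{itemize}
It also has tables $\tau(a)$ and $\tau'(b)$ with values in $T$. The conditions,
for $i = 1,2$, are:
\begin{enumerate}
\item[(T1)] $c_i = 1 - c_i$;
\item[(T2)] $x_i \leq g_i \leq 2x_i$ and $x'_i \leq g'_i \leq 2x'_i$;
\item[(T3)] if $|\rho_i| \leq 1$ then $g'_i = 2^{-\rho_i} g_i$; if $\rho_i = 2$
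then $g'_i \leq g_i/4$; and if $\rho_i = -2$ then $g_i \leq g'_i/4$;
\item[(T4)] if $(\rho_1,\rho_2) = (0,0)$ then $\tau' = \tau$; if it is $(1,0)$
then $\tau'$ may be placed to the right of $\tau$; and if it is $(0,1)$ then
$\tau'$ may be placed above $\tau$.
\end{enumerate}
By (T1), factors of $\frac12$ and $\frac14$ can be written as $c_1$ and $c_1c_2$.
For example, $g_i \leq 2x_i$ stands for $c_1 g_i \leq x_i$. So every condition has
the form allowed by Remark \ref{rmk:lists}. The sentence is loose for all ranges,
as we see by setting every real table to $\frac12$ and each $\rho_i$ to 2.

\begin{prop} \label{prop:tiling}
If $T$ tiles the plane, then $\Phi_T$ is true for all ranges of $a$ and $b$. If
$\Phi_T$ is true when both ranges have size $4n^2$, then $T$ tiles the
$n \times n$ square.
\end{prop}

\begin{proof}
Fix a tiling of the plane, and any given tables. Put $c_1 = c_2 = \frac12$. If
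$x_i(a) > 0$, let $g_i(a) = 2^{-n_i}$ be the least integer power of 2 that is at
least $x_i(a)$; otherwise let $g_i(a) = 0$. Let $\tau(a)$ be the tile at position
$(n_1,n_2)$ if both coordinates are defined, and any tile otherwise. Define
$g'_i(b)$, $n'_i$ and $\tau'(b)$ in the same way.

If $g'_i = 0$ put $\rho_i = 2$, and if $g_i = 0 < g'_i$ put $\rho_i = -2$.
Otherwise let $\rho_i$ be $n'_i - n_i$, truncated to the interval $[-2,2]$. Then
(T1)--(T4) all hold.

For the second statement, identify both ranges with $\{1,\ldots,2n\}^2$ and take
\[
x_i(a) = 2^{-a_i/2}, \qquad x'_i(b) = 2^{-b_i/2}.
\]
Choose the other tables so that (T1)--(T4) hold. Join $a$ to $b$ whenever
$|a_i - b_i| \leq 1$ for both $i$; this gives a connected bipartite graph. Along
any edge, (T2) shows that $g'_i(b)/g_i(a)$ lies between $2^{-3/2}$ and $2^{3/2}$.
By (T3) we must have $|\rho_i| \leq 1$, so the ratio is an integer power of 2.
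Hence there is a number $\gamma_i > 0$ such that all values of $g_i$ and $g'_i$
lie in the set $\Lambda_i = \{2^m \gamma_i : m \in \mathbb{Z}\}$.

The number $2^{-k/2}$ can lie in $\Lambda_i$ for only one parity of $k$. Let $I_i$
consist of the $n$ integers in $\{1,\ldots,2n\}$ of a parity for which it does
not. For $k \in I_i$, the interval $[2^{-k/2},\, 2 \cdot 2^{-k/2}]$ contains
exactly one point of $\Lambda_i$, and this point is halved when $k$ increases by
2. So for $a,b \in I_1 \times I_2$, condition (T2) gives
\[
g'_i(b) = 2^{-(b_i - a_i)/2}\, g_i(a).
\]
Taking $b = a$, we find from (T3) that $(\rho_1,\rho_2) = (0,0)$, so $\tau$ and
$\tau'$ agree on $I_1 \times I_2$. Taking $b = a + (2,0)$ or $b = a + (0,2)$, we
find that $(\rho_1,\rho_2)$ is $(1,0)$ or $(0,1)$ respectively. By (T4), the
restriction of $\tau$ to $I_1 \times I_2$ tiles the $n \times n$ square.
\end{proof}

\subsection{Proof of the main result}

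Let $\G_T$ and $\HH_T$ be the network and DAG that Proposition \ref{prop:tables}
constructs from $\Phi_T$. Every vertex except $a$ and $b$ has at most three states.

\begin{proof}[Proof of Theorem \ref{thm:free}]
If $T$ tiles the plane, then Propositions \ref{prop:tables} and \ref{prop:tiling}
show that $\M(\G_T) = \M(\HH_T)$ for all state-spaces of $a$ and $b$. If not, then
by compactness $T$ fails to tile some $n \times n$ square. For $q = 4n^2$ the
sentence $\Phi_T$ is then false, so $\M(\G_T)$ has inequality constraints and is
not the model of any fully observed DAG. The result follows from Theorem
\ref{thm:berger}.
\end{proof}

It remains to release the state-spaces of the other observed variables.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be the set of observed vertices of $\G_T$ other than $a$ and $b$. Form
$\widehat{\G}_T$ from $\G_T$ by declaring each $v \in W$ to be hidden, with the
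same number of states, and giving it two new observed children $v'$ and $v''$.
Form $\widehat{\HH}_T$ from $\HH_T$ in the same way. All hidden variables in these
networks have at most three states.

The model $\M(\widehat{\G}_T)$ is obtained by taking a member of $\M(\G_T)$ and
drawing each $v'$ and $v''$ independently from some conditional distribution given
$v$. The same is true of $\widehat{\HH}_T$ and $\HH_T$. So if $T$ tiles the plane,
then $\M(\widehat{\G}_T) = \M(\widehat{\HH}_T)$ for all observed state-spaces.

Suppose that it does not, and choose state-spaces for $a$ and $b$ so that
$\M(\G_T) \subsetneq \M(\HH_T)$. The smaller set is closed, and strictly positive
distributions are dense in the larger one. Hence there is a strictly positive
$P \in \M(\HH_T) \setminus \M(\G_T)$. Give $v'$ and $v''$ the same state-space as
$v$, and let $\widehat{P} \in \M(\widehat{\HH}_T)$ be obtained from $P$ by setting
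$v' = v'' = v$.

Suppose that $\widehat{P} \in \M(\widehat{\G}_T)$. The variables $v'$ and $v''$
are independent given $v$ and almost surely equal, so they are almost surely a
function of $v$. This function is onto because $P$ is strictly positive, and so it
is a permutation. Thus $P$ is obtained from a member of $\M(\G_T)$ by permuting
states. This gives $P \in \M(\G_T)$, a contradiction.

We have shown that $\widehat{\G}_T$ and $\widehat{\HH}_T$ are equivalent for all
observed state-spaces if and only if $T$ tiles the plane. The problem is therefore
$\Pi^0_1$-hard. It lies in $\Pi^0_1$ because, for each choice of state-spaces,
equality of two semi-algebraic sets is decidable \citep{tarski51}.
\end{proof}

\begin{cor}
No computable function of two networks bounds the size of the observed
state-spaces needed to distinguish them. Moreover, equivalence for all observed
state-spaces is undecidable even for networks that differ in a single edge.
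\end{cor}

\begin{proof}
A computable bound would make the problem in Theorem \ref{thm:main} decidable.

For the second statement, add to $\G_T$, one at a time, the edge into each decoder
from its target. The final network contains $\HH_T$ as a subgraph, and its model
is contained in $\M(\HH_T)$ by the first paragraph of the proof of Proposition
\ref{prop:rule}. Adding the same edges to $\widehat{\G}_T$ therefore gives an
increasing chain of models from $\M(\widehat{\G}_T)$ to $\M(\widehat{\HH}_T)$. The
two ends agree if and only if every consecutive pair agrees.
\end{proof}

\subsection{Fixed state-spaces}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
The inclusion $\M(\G') \subseteq \M(\G)$ says that for all parameters of $\G'$
there exist parameters of $\G$ giving the same margin. This is a
$\forall\exists$-sentence that can be written down in exponential time, even if
the numbers of states are given in binary. Equality is a conjunction of two such
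sentences, and equality to some DAG model is a disjunction of exponentially many
equalities. After renaming variables these are again $\forall\exists$-sentences,
so all three problems lie in $\AEexp$.

For hardness, fix a language in $\AEexp$ and an input word. By Theorem
\ref{thm:ss} and Lemma \ref{lem:normal}, we can compute in exponential time sets
$U$ and $\mathcal{E}$ such that the word is in the language if and only if the
following holds.
\begin{quote}
$(\ast)$ For all $v_l \in [0,1]$, $l \in U$, the other $v_l \in [0,1]$ can be
chosen so that $v_0 = 0$, $v_1 = 1$, and $v_l = v_i v_j + (1 - v_i) v_k$ for all
$(i,j,k,l) \in \mathcal{E}$.
\end{quote}
The subscripts have polynomially many binary digits. Take a deterministic one-tape
Turing machine which, started on the word, leaves in the cell numbered $(i,j,k,l)$
a symbol recording whether $l \in U$ and whether $(i,j,k,l) \in \mathcal{E}$, and
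then idles. For some polynomially bounded $\nu$, it finishes before time
$2^\nu - 1$ and can be run on a cyclic tape of $2^\nu$ cells. As usual, the
\emph{content} of a cell includes the state of the machine if the head is there.

We express $(\ast)$ by a table sentence in which all indices are bits. These are
grouped into the numbers $i,j,k,l$, and four pairs $(t_m,p_m)$ of a time and a
position, for $m = 1,\ldots,4$. There are tables $A_m(t_m,p_m)$ whose values are
cell contents, subject to the following conditions:
\begin{itemize}
\item if $(t_m,p_m) = (t_1,p_1)$ then $A_m = A_1$;
\item if $t_1 = 0$ then $A_1$ is the initial content of cell $p_1$;
\item if $t_2 = t_3 = t_4 = t_1 - 1$ and $(p_2,p_3,p_4) = (p_1 - 1, p_1, p_1 + 1)$,
then $A_1$ follows from $A_2,A_3,A_4$ by one step of the machine.
\end{itemize}
By induction on time, these hold exactly when each $A_m$ is the record of the
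computation.

There is also a given table $x(l)$, and there are real tables $\eta_1(i)$,
$\eta_2(j)$, $\eta_3(k)$ and $\eta_4(l)$. Their conditions are:
\begin{itemize}
\item $\eta_1 = \eta_4$ if $i = l$; $\eta_2 = \eta_4$ if $j = l$; and
$\eta_3 = \eta_4$ if $k = l$;
\item $\eta_4 \leq 0$ if $l = 0$, and $1 - \eta_4 \leq 0$ if $l = 1$;
\item if $t_1 = 2^\nu - 1$ and $p_1 = (i,j,k,l)$, then $\eta_4 = x$ when $A_1$
records that $l \in U$, and $\eta_4 = \eta_1\eta_2 + (1-\eta_1)\eta_3$ when $A_1$
records that $(i,j,k,l) \in \mathcal{E}$.
\end{itemize}
The expression $\eta_1\eta_2 + (1-\eta_1)\eta_3$ is the probability of an event
defined by three independent Bernoulli variables, so it is allowed. The first of
these conditions makes the four tables equal to a single vector $v$, and the
others say that $v$ is as in $(\ast)$.

The sentence can be constructed in polynomial time, and it is true exactly when
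$(\ast)$ holds. It is loose, as we see by taking the correct $A_m$ and setting
every real table to $\frac12$. Proposition \ref{prop:tables} now gives $\G$ and
$\HH^+$, with at most three states at every vertex. Since
$\M(\G) \subseteq \M(\HH^+)$ always holds, each of the three properties (with
$\G' = \HH^+$) is equivalent to $(\ast)$.
\end{proof}

The same reduction shows that, for given state-spaces, it is $\AEexp$-hard to
decide whether a model is free of inequality constraints.

\section{Extension to unrestricted hidden variables} \label{sec:ext}

It is natural to ask whether Theorem \ref{thm:main} also holds for mDAGs. Our
construction gives no information about this. If the vertices $t_w$ and $p_v$ may
have arbitrarily many states, then they can pass each decoder its target, and the
model is always $\M(\HH^+)$. What the results do show is that a solution of the
mDAG problem would have to use the absence of bounds on the hidden state-spaces,
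and could not be extended to cover hidden variables that are known to be binary or
ternary.

We also do not know whether three states can be reduced to two. Three are used in
(\ref{eqn:latin}), to force the colour of $p_w$ to change with $w$. A binary
replacement for this step, with a message consisting of two bits and colours given
by its three non-zero linear forms, would seem to need a coding problem that has
only non-linear solutions.

\appendix

\section{Definitions and results from computability} \label{sec:quoted}

\subsection{Colourings and tilings}

The following is the standard reduction from circuit satisfiability, through
3-SAT, to graph colouring \citep[see, e.g.,][]{garey76}.

\begin{lem} \label{lem:3col}
From a Boolean circuit $C$ we can construct in polynomial time a graph $\Gamma$
with no isolated vertices. It contains a triangle $o_0,o_1,o_2$ and, for each
input of $C$, a further vertex adjacent to $o_2$. Give $o_i$ the colour $i$, and
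give the input vertices colours in $\{0,1\}$. This extends to a proper colouring
of $\Gamma$ by $\{0,1,2\}$ if and only if $C$ outputs 1 on those inputs.
\end{lem}

\begin{thm}[\citealp{berger66}] \label{thm:berger}
Deciding whether a tile set tiles the plane is $\Pi^0_1$-complete, and in
particular undecidable.
\end{thm}

\subsection{Sentences over the reals}

A \emph{$\forall\exists$-sentence} has the form
$\forall x \in \mathbb{R}^n\, \exists y \in \mathbb{R}^m : \phi(x,y)$, where $\phi$
is a Boolean combination of polynomial equations and inequalities with integer
coefficients.

\begin{dfn} \label{dfn:class}
A language is in $\AEexp$ if there is an algorithm that maps each word of length
$n$, in time $2^{\mathrm{poly}(n)}$, to a $\forall\exists$-sentence that is true
exactly when the word is in the language. Hardness for this class refers to
polynomial-time many-one reductions.
\end{dfn}

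By the Cook--Levin construction, $\AEexp$ contains NEXP and coNEXP. Since
$\mathrm{NP} \subsetneq \mathrm{NEXP}$ \citep{seiferas78}, a problem that is hard
for $\AEexp$ lies in neither NP nor coNP.

\begin{thm}[\citealp{schaefer24}] \label{thm:ss}
Any $\forall\exists$-sentence can be transformed in polynomial time into an
equivalent one of the form
\[
\forall x \in [0,1]^n\ \exists y \in [0,1]^m : f(x,y) = 0,
\]
where $f$ is a polynomial of bounded degree with integer coefficients.
\end{thm}

\section{Other results}

\begin{lem} \label{lem:normal}
A sentence of the form in Theorem \ref{thm:ss} can be transformed in polynomial
time into an equivalent statement of the form $(\ast)$, with $0,1 \notin U$.
\end{lem}

\begin{proof}
Write $\mu(u,v,w) = uv + (1-u)w$, which maps $[0,1]^3$ into $[0,1]$. The equation
$h = \mu(h,0,1)$ forces $h = \frac12$, and then
\[
\mu(u,v,0) = uv, \qquad \mu(h,u,v) = \tfrac12(u+v), \qquad \mu(1,u,0) = u.
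\]
So products, averages and equality can all be expressed by equations of the
required form.

Write $f = f^+ - f^-$, where both polynomials have non-negative integer
coefficients. Choose $p$ so that every coefficient is less than $2^p$, and each
polynomial has at most $2^p$ terms, taking $p$ as small as possible. Each
coefficient divided by $2^p$ is obtained by $p$ successive averages with 0 or 1.
Multiply it by its monomial, and then average the terms along a binary tree of
depth $p$. Empty leaves take the value 0, and subtrees with only empty leaves need
not be built. This computes $2^{-2p} f^+$ and $2^{-2p} f^-$ with polynomially many
operations, and all intermediate values lie in $[0,1]$.

Introduce a variable for each coordinate of $x$ and $y$, and for each intermediate
value. Equate the two results, and let $U$ index the coordinates of $x$.
\end{proof}

\end{document}
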